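\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\GIT}{/\!\!/}
\newcommand{\tr}{\operatorname{tr}}
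\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Integrable systems from chains of involutions]
{Integrable systems on homogeneous spaces and biquotients from chains of involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Bolsinov--Jovanovi\'c conjecture on polynomial integrability of geodesic flows for every compact homogeneous space whose isotropy algebra is reached by a chain of involutions. This covers the quotients of classical groups by all connected subgroups with unitary, orthogonal or symplectic irreducible constituents, in arbitrary multiplicities. The proof shows that every level set of the associated commuting polynomials becomes isotropic after reduction. It also gives polynomial integrable systems on biquotients and on moduli spaces of quiver representations.
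\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group, $H$ a closed connected subgroup, and $\fv \subset \fg^*$ the annihilator of the Lie algebra $\fh$ of $H$. The $G$-invariant functions on $T^*(G/H)$ which are polynomial in the momenta form a Poisson algebra isomorphic to $\bR[\fv]^H$. Let $d$ be its transcendence degree and $2r$ the generic rank of its bracket. A Poisson commutative subalgebra has transcendence degree at most $d-r$, and the pair $(G,H)$ is called \emph{integrable} if this bound is attained.

A \emph{normal} metric on $G/H$ is one induced by a bi-invariant metric on $G$. Its geodesic flow is Liouville integrable with smooth integrals \cite{BJ03}, and for an integrable pair the integrals can be taken polynomial in the momenta. Bolsinov and Jovanovi\'c \cite{BJ04a} conjectured that every pair is integrable; see also \cite[Question 1]{Bol16}. This is the form that the conjecture of Mishchenko and Fomenko \cite{MF78} takes for homogeneous spaces. Besides spherical pairs, the known cases include adjoint orbits \cite{BJ04a, MP04}, the spaces $SO(n)/SO(k_1) \times \dots \times SO(k_m)$ and other suborbits \cite{DGJ09, Myk16}, Ledger--Obata spaces \cite{Jov10}, and the families treated in \cite{BJ04a, Jov11, LP19}.

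We call a subalgebra $\fh \subset \fg$ \emph{subsymmetric} if there is a chain
\begin{equation} \label{eq:chain}
 \fg = \fg_0 \supset \fg_1 \supset \dots \supset \fg_\ell = \fh
\end{equation}
in which each $\fg_i$ is the fixed subalgebra of an involution $\theta_i$ of $\fg_{i-1}$. The involution $\theta_i$ need not extend to $\fg$. Our first result confirms the conjecture for these subalgebras.

\begin{thm} \label{th:pair}
If $\fh$ is subsymmetric in $\fg$, then $(G,H)$ is an integrable pair. The geodesic flow of any normal metric on $G/H$ is then Liouville integrable, with real-analytic integrals polynomial in the momenta.
\end{thm}

Say that $\fg$ is \emph{classical} if it is a direct sum of an abelian algebra and of algebras $\fsu(n)$, $\fso(n)$ and $\fsp(n)$, and let $V$ be the direct sum of their defining complex representations. A subalgebra $\fh$ is \emph{standard} if $[\fh,\fh]$ acts on each of its irreducible submodules $W \subset V$ as $\fsu(m)$, $\fso(m)$ or $\fsp(m/2)$, where $m = \dim W$. There is no condition on the multiplicities or on the center of $\fh$.

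\begin{thm} \label{th:classical}
Every standard subalgebra of a classical Lie algebra is subsymmetric.
\end{thm}

\begin{cor} \label{cr:cases}
The pair $(G,H)$ is integrable in each of the following cases.
\begin{enumerate}
\item $\fg$ is classical and $\fh$ is standard.
\item $G$ is $U(n)$, $SU(n)$, $SO(n)$ or $Sp(n/2)$, and $H$ is the identity component of the centralizer of an arbitrary subset of $G$.
\item $G$ is as in {\rm (2)}, and every simple factor of $H$ has rank at least $\max(9, \sqrt{2n})$.
\item $G$ is arbitrary, and $\fh$ is the fixed subalgebra of a compact group of automorphisms which is an extension of a finite $2$-group by a torus.
\end{enumerate}
\end{cor}

For example, (1) applies to $U(k_1) \times \dots \times U(k_m)$ acting on $\bigoplus_i \bC^{k_i} \otimes \bC^{n_i}$ for all $k_i$ and $n_i$, and to any mixture of such blocks with orthogonal and symplectic ones.

The commuting functions that we use are not new. For $x \in \fg^*$, let $x_i \in \fg_i^*$ be its restriction to $\fg_i$, and write $x_{i-1} = x_i + y_i$ for the decomposition into eigenvectors of $\theta_i$. Let $\cA \subset \bR[\fg^*]$ be the algebra generated by the invariant polynomials in $x_0, \dots, x_\ell$ and by the coefficients of the powers of $t$ in
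\begin{equation} \label{eq:A}
 p(x_i + t y_i), \qquad p \text{ an invariant polynomial on } \fg_{i-1}^*, \quad 1 \le i \le \ell.
\end{equation}
These polynomials were introduced by Bogoyavlenskii \cite{Bog83}, and they extend the method of Thimm \cite{Thi81}. Mikityuk \cite{Mik86} proved that they commute and are complete at a generic point of $\fg^*$; see also \cite{PY21, JSV23}.

Generic completeness says nothing about the subspace $\fv$, whose points and their restrictions $x_i$ may all be singular. For this reason the chain method of Bolsinov and Jovanovi\'c, which is the work closest to ours, requires regularity conditions that have to be checked case by case \cite[Theorem 8.6 and Example 8.4]{BJ04b}. The next theorem removes all such conditions. We write $\omega_\fg$ for the Kostant--Kirillov form on any coadjoint orbit of $\fg$.

\begin{thm} \label{th:isotropy}
Let $x : Y \to \fg^*$ be a smooth map from a manifold such that every function in $\cA$ is constant on its image. Then
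\[
 x^* \omega_\fg = x_\ell^* \, \omega_\fh.
\]
\end{thm}

The proof triangularizes a Lax matrix over the whole line of the spectral parameter $t$, including the points where its eigenvalues collide. This device comes from the proofs that the global nilpotent cone is Lagrangian \cite{Lau88, Gin01}. The expression of the symplectic form through eigenvectors is in the spirit of Krichever and Phong \cite{KP97}.

Since Theorem \ref{th:isotropy} holds on every level set, it can be used in any symplectic quotient. Suppose that a subgroup $H \subset G \times G$ acts freely on $G$ by $(a,b) \cdot g = a g b^{-1}$, and denote the resulting biquotient by $G \GIT H$. Integrable geodesic flows on particular biquotients were found by Paternain and Spatzier \cite{PS94} and Bazaikin \cite{Baz00}, and the general results of \cite{BJ03, Jov02} give non-commutative or smooth integrability.

\begin{thm} \label{th:biquotient}
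Let $H \subset G \times G$ be a closed connected subgroup acting freely on $G$, with $\fh$ subsymmetric in $\fg \oplus \fg$. Then the geodesic flow on $G \GIT H$ induced by a bi-invariant metric is Liouville integrable, with real-analytic integrals polynomial in the momenta. This holds in particular if $H$ is a torus, or if $\fg$ is classical and $\fh$ is standard.
\end{thm}

Another consequence extends the bending systems on polygon spaces \cite{KM96, FM05} to all quivers.

\begin{thm} \label{th:quiver}
For any quiver, dimension vector and stability parameter, the K\"ahler moduli space of stable representations carries a completely integrable system. It consists of real polynomials in the entries of the matrices, and every submanifold of a level set is isotropic.
\end{thm}

We do not prove the conjecture in full. An irreducible $SU(2)$ in $SU(n)$ for large $n$ is not subsymmetric, and neither is the tensor product subgroup $SU(k) \times SU(m)$ of $SU(km)$ for $k, m \ge 3$. Our method gives no information on such pairs.

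Section \ref{sc:chains} collects the basic properties of $\cA$. Theorem \ref{th:classical} is proved in Section \ref{sc:subsymmetric}, where Corollary \ref{cr:cases} is also reduced to Theorem \ref{th:pair}. Section \ref{sc:isospectral} studies isospectral matrices over a differential field, and Section \ref{sc:isotropy} deduces Theorem \ref{th:isotropy}. Symplectic quotients and Theorem \ref{th:quiver} are the subject of Section \ref{sc:quotients}. The proofs of Theorems \ref{th:biquotient} and \ref{th:pair} are given in Section \ref{sc:geodesic}.

\section{Chains of involutions} \label{sc:chains}

All real Lie algebras in this paper are compact, that is, Lie algebras of compact groups. An involution is an automorphism whose square is the identity. The algebra $I(\fg)$ of invariant polynomials on $\fg^*$ is finitely generated, and it separates the coadjoint orbits since the group of inner automorphisms is compact. Our conventions are
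\[
 \{f, g\}(x) = \langle x, [df, dg] \rangle, \qquad
 \omega_\fg(\ad^*_\xi x, \ad^*_\eta x) = \langle x, [\xi, \eta] \rangle.
\]

An involution $\theta$ gives eigenspace decompositions $\fg = \fg_+ \oplus \fg_-$ and $\fg^* = \fg_+^* \oplus \fg_-^*$. For $x = x_+ + x_- \in \fg^*$, set
\[
 x(t) = x_+ + t x_-.
\]
Let $\cA(\fg, \theta)$ be the algebra generated by the polynomials $q(x_+)$ for $q \in I(\fg_+)$ and the coefficients of $p(x(t))$ for $p \in I(\fg)$. It contains $I(\fg)$, as one sees by taking $t = 1$. The algebra $\cA$ is generated by the pull-backs of $\cA(\fg_{i-1}, \theta_i)$ for $1 \le i \le \ell$. We include a proof of the following known fact.

\begin{lem}[cf.~\cite{Mik86}] \label{lm:commute}
The algebra $\cA$ is finitely generated and Poisson commutative, and it consists of $\fh$-invariant functions.
\end{lem}

\begin{proof}
Finite generation follows from that of the algebras $I(\fg_i)$. Consider one involution, and put $f(x) = p(x(t))$ and $g(x) = q(x(s))$ for $p, q \in I(\fg)$ and real numbers $s$, $t$. With $\xi = dp_{x(t)}$ and $\eta = dq_{x(s)}$, one has $df = \xi_+ + t \xi_-$ and $dg = \eta_+ + s \eta_-$. Hence
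\[
 \{f, g\}(x) = a + st\, b + s\, c + t\, e,
\]
where
\begin{align*}
 a &= \langle x_+, [\xi_+, \eta_+] \rangle, & b &= \langle x_+, [\xi_-, \eta_-] \rangle, \\
 c &= \langle x_-, [\xi_+, \eta_-] \rangle, & e &= \langle x_-, [\xi_-, \eta_+] \rangle.
\end{align*}
The invariance of $p$ and $q$ gives $\langle x(t), [\xi, \eta_\pm] \rangle = \langle x(s), [\xi_\pm, \eta] \rangle = 0$, that is,
\[
 a + te = b + tc = a + sc = b + se = 0.
\]
For $s^2 \ne t^2$ these equations force $a = b = c = e = 0$. Thus $\{f, g\} = 0$ for all $s$ and $t$ by continuity.

The map $x \mapsto x(t)$ is $\fg_+$-equivariant. So every element of $\cA(\fg, \theta)$ is $\fg_+$-invariant, and commutes with every polynomial in $x_+$. The restriction maps $\fg^* \to \fg_i^*$ are Poisson and $\fh$-equivariant, and the lemma follows.
\end{proof}

\begin{expl}
Embed $H = U(k)$ diagonally in $G = U(2k)$, and take the chain $\fu(2k) \supset \fu(k) \oplus \fu(k) \supset \fu(k)$. Identify $\fg^*$ with the Hermitian matrices. Then $\fv$ consists of the matrices $X(1)$, where
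\[
 X(t) = \begin{pmatrix} A & tB \\ tB^* & -A \end{pmatrix}, \qquad A = A^*.
\]
The restriction of $\cA$ to $\fv$ is generated by $\tr A^j$ for $1 \le j \le k$ and by the coefficients of $t^2, t^4, \dots$ in $\tr X(t)^j$ for $2 \le j \le 2k$. These are $k^2 + k$ polynomials. A generic point of $\fv$ is regular in $\fg^*$, and its stabilizer in $H$ is the center. Hence $d = 2k^2 + 1$ and $2r = (4k^2 - 2k) - 2(k^2 - 1)$, so that $d - r = k^2 + k$. The proof of Theorem \ref{th:pair} therefore shows that these polynomials are algebraically independent.
\end{expl}

\section{Subsymmetric subalgebras} \label{sc:subsymmetric}

By definition, being subsymmetric is transitive and is preserved under direct sums of pairs.

\begin{lem} \label{lm:subdirect}
If $\fh \subset \fg$ projects onto every simple ideal of $\fg$, then $\fh$ is subsymmetric.
\end{lem}

\begin{proof}
Write $\fg = \fz \oplus \fs_1 \oplus \dots \oplus \fs_m$ with $\fz$ abelian and each $\fs_a$ simple. We argue by induction on $m$. The projection $\fh \to \fs_a$ is an isomorphism on one simple ideal $\fh_a$ of $\fh$, and it vanishes on the other simple ideals and on the center.

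Suppose that $\fh_a = \fh_b$ for some $a \ne b$. The two projections give an isomorphism $\phi : \fs_a \to \fs_b$. Consider the involution acting by $(u, v) \mapsto (\phi^{-1} v, \phi u)$ on $\fs_a \oplus \fs_b$ and trivially on the other summands. Its fixed subalgebra contains $\fh$ and has $m - 1$ simple ideals, onto each of which $\fh$ projects. The induction hypothesis applies.

If the ideals $\fh_a$ are distinct, then $\fh = \fz' \oplus \fs_1 \oplus \dots \oplus \fs_m$ for a subspace $\fz' \subset \fz$. This is the fixed subalgebra of the involution which is $-1$ on a complement of $\fz'$ in $\fz$ and the identity on $\fh$.
\end{proof}

\begin{lem} \label{lm:toral}
Let $S \subset \Aut \fg$ be a compact subgroup such that the identity component $S^0$ is a torus and $S/S^0$ is a $2$-group. Then the fixed subalgebra $\fg^S$ is subsymmetric. Every abelian subalgebra of $\fg$, including zero, is also subsymmetric.
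\end{lem}

\begin{proof}
If $S$ is non-trivial, then it has a central element $\theta$ of order two. This is clear when $S^0$ is trivial. Otherwise the $2$-group $S/S^0$ fixes a non-zero element of the $\bF_2$-vector space of $2$-torsion points of $S^0$. The subalgebra $\fg^\theta$ is proper and $S$-stable, and the image of $S$ in $\Aut \fg^\theta$ satisfies the same hypotheses. The first claim follows by induction on $\dim \fg$.

In particular a Cartan subalgebra is subsymmetric. An abelian subalgebra lies in a Cartan subalgebra, in which it is subsymmetric by Lemma \ref{lm:subdirect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:classical}]
For a Hermitian vector space $U$ over $\bF = \bR$, $\bC$ or $\bH$, let $\fu_\bF(U)$ be the Lie algebra of skew-adjoint operators. Say that a subalgebra $\fl$ \emph{envelops} $\fh$ if $\fl$ contains $\fh$ and $\fh$ projects onto every simple ideal of $\fl$.

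We claim that every standard $\fh \subset \fu_\bF(U)$ is enveloped by a subsymmetric subalgebra. Decompose $U$ into mutually orthogonal irreducible $\fh$-submodules $U_a$ over $\bF$. Conjugating successively by reflections shows that $\bigoplus_a \fu_\bF(U_a)$ is subsymmetric. Hence we may replace $\fh$ by its image in $\fu_\bF(U_a)$ and assume that $U$ is irreducible. There are three cases.

Suppose first that $\bF = \bC$. The center of $\fh$ acts by scalars, so $\fs = [\fh, \fh]$ is irreducible and equal to $\fsu(m)$, $\fso(m)$ or $\fsp(m/2)$. Then $\fs \oplus \fu(1)$ is the fixed subalgebra of an involution of $\fu(m)$, and it envelops $\fh$.

Suppose next that $\bF \ne \bC$ and that $\fh$ commutes with an $\bF$-linear operator which is not a real scalar. By irreducibility, a self-adjoint operator commuting with $\fh$ is a real scalar. So $\fh$ commutes with a skew-adjoint operator $J$ satisfying $J^2 = -1$. Conjugation by $J$ is an involution of $\fu_\bF(U)$ with fixed subalgebra $\fu_\bC(W)$. Here $W$ is $U$ with the complex structure $J$ if $\bF = \bR$, and $W = \{ u \mid Ju = u \sqrt{-1} \}$ if $\bF = \bH$. The module $W$ is an irreducible constituent of the defining complex representation, so the first case applies to it.

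In the remaining case $\bF \ne \bC$, and the defining complex representation is irreducible under $\fh$, hence under $\fs = [\fh, \fh]$. It carries an invariant bilinear form, which is symmetric if $\bF = \bR$ and skew if $\bF = \bH$. Such a form is unique up to a scalar, and $\fsu(m)$ preserves none for $m \ge 3$. Since $\fh$ is standard, we get $\fs = \fu_\bF(U)$. This proves the claim.

For $\bF = \bC$, all the involutions above fix the scalar matrices. The chain therefore descends to $\fu(n)/\fu(1) \cong \fsu(n)$, and the claim holds for $\fsu(n)$ as well. Now let $\fg$ be classical. Apply the claim to the image of $\fh$ in each summand, and take the direct sum together with the abelian summand. This gives a subsymmetric subalgebra $\fl \subset \fg$ which envelops $\fh$. By Lemma \ref{lm:subdirect}, $\fh$ is subsymmetric in $\fl$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:cases}, assuming Theorem \ref{th:pair}]
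Cases (1) and (4) follow from Theorem \ref{th:classical} and Lemma \ref{lm:toral}. In case (2), Schur's lemma shows that $[\fh, \fh]$ is the derived algebra of a direct sum of unitary, orthogonal and symplectic algebras acting on multiplicity spaces. Thus $\fh$ is standard.

In case (3), let $k$ be the least rank of a simple factor. Since $k \ge 9$, all the factors are classical. By Weyl's dimension formula, a non-trivial irreducible representation of a factor other than the defining one and its dual has dimension greater than $k^2/2 \ge n$. So does a tensor product of non-trivial representations of two factors. Hence $\fh$ is standard.
\end{proof}

\section{Isospectral matrices} \label{sc:isospectral}

Let $L$ be a field of characteristic zero with two commuting derivations $\partial_1$ and $\partial_2$. An element annihilated by both is called \emph{constant}. A matrix $X \in \fgl_N(L)$ is \emph{isospectral} if there are $\xi_1, \xi_2 \in \fgl_N(L)$ with $\partial_i X = [\xi_i, X]$. In this case we set
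\[
 \Omega(X) = \tr \bigl( X [\xi_1, \xi_2] \bigr) \in L.
\]
This does not depend on the choice of the $\xi_i$, because $\tr(X[\zeta, \xi]) = \tr([X, \zeta] \xi)$ vanishes when $\zeta$ commutes with $X$. It follows that $\Omega(X)$ is unchanged by extension of differential fields and by conjugation with a constant matrix, and that $\Omega(cX) = c\, \Omega(X)$ for a constant $c$.

\begin{lem} \label{lm:triangular}
Suppose that $X = g b g^{-1}$ is diagonalizable over $L$, where $b$ is upper triangular with constant diagonal entries. Then $X$ is isospectral, and
\begin{equation} \label{eq:triangular}
 \Omega(X) = \partial_2 \tr (b\, g^{-1} \partial_1 g) - \partial_1 \tr (b\, g^{-1} \partial_2 g).
\end{equation}
\end{lem}

\begin{proof}
Let $e_1, \dots, e_N$ be the standard basis. The restriction of $b$ to the span of $e_1, \dots, e_j$ is diagonalizable, so $b$ has an eigenvector in $e_j + \langle e_1, \dots, e_{j-1} \rangle$. Hence $b = u h u^{-1}$, where $u$ is upper triangular and unipotent and $h$ is the diagonal part of $b$.

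Put $k = gu$ and $\kappa_i = k^{-1} \partial_i k$. Since $X = k h k^{-1}$ with $h$ constant, we can take $\xi_i = k \kappa_i k^{-1}$. The identity $[\kappa_1, \kappa_2] = \partial_2 \kappa_1 - \partial_1 \kappa_2$ then gives
\[
 \Omega(X) = \tr (h [\kappa_1, \kappa_2]) = \partial_2 \tr (h \kappa_1) - \partial_1 \tr (h \kappa_2).
\]
Finally $\kappa_i = u^{-1} (g^{-1} \partial_i g) u + u^{-1} \partial_i u$, and the last term is strictly upper triangular. Thus $\tr(h \kappa_i) = \tr (b\, g^{-1} \partial_i g)$.
\end{proof}

Now let $E \supset \bC$ be a field with two commuting $\bC$-linear derivations. Extend them to $E(t)$ and $E((s))$ by acting on coefficients. Formula \eqref{eq:triangular} involves no differences of eigenvalues, and this gives the following lemma.

\begin{lem} \label{lm:specialize}
Let $X \in \fgl_N(E[[s]])$ be diagonalizable over $E((s))$ with constant eigenvalues. Then $\Omega(X) \in E[[s]]$. If moreover $X|_{s=0}$ is diagonalizable over $E$, then it is isospectral and
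\[
 \Omega(X)|_{s=0} = \Omega(X|_{s=0}).
\]
\end{lem}

\begin{proof}
Choose a complete $X$-stable flag in $E((s))^N$. Its intersection with $E[[s]]^N$ is a flag of direct summands, since $E[[s]]$ is a discrete valuation ring. So there is $g \in GL_N(E[[s]])$ such that $b = g^{-1} X g$ is upper triangular. The entries of $b$ lie in $E[[s]]$, and its diagonal entries are constant. Hence the right hand side of \eqref{eq:triangular} lies in $E[[s]]$. Its value at $s = 0$ is the same expression formed with $g|_{s=0}$ and $b|_{s=0}$, and the second claim follows from Lemma \ref{lm:triangular} over $E$.
\end{proof}

\begin{prop} \label{pr:linear}
Let $X(t) = X_0 + t X_1$ with $X_0, X_1 \in \fgl_N(E)$. Suppose that $m(X(t), t) = 0$ for a polynomial $m(\lambda, t) \in \bC[\lambda, t]$ which is monic in $\lambda$ and has no repeated factor. Then $X(t)$ is isospectral over $E(t)$, and
\[
 w(t) = \Omega(X(t))
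\]
is a polynomial in $t$ of degree at most one. If $t_0 \in \bC$ and $X(t_0)$ is diagonalizable over $E$, then $w(t_0) = \Omega(X(t_0))$.
\end{prop}

\begin{proof}
Put $m' = \partial m / \partial \lambda$. Let $\delta(t) \in \bC[t]$ be the resultant of $m$ and $m'$, which is non-zero, and put $R = E[t, \delta^{-1}]$. The matrix $m'(X, t)$ is invertible over $R$, because $\delta$ lies in the ideal generated by $m$ and $m'$.

For any $Z \in \fgl_N(R)$, one has $X^a Z X^b \equiv Z X^{a+b}$ modulo $[\fgl_N(R), X]$. Applying $\partial_i$ to $m(X, t) = 0$ therefore gives
\[
 (\partial_i X)\, m'(X, t) = [Z_i, X]
\]
for some $Z_i \in \fgl_N(R)$. So $X$ is isospectral with $\xi_i = Z_i\, m'(X, t)^{-1}$, and $w \in R$. In particular all finite poles of $w$ lie in $\bC$.

Let $e$ be the factorial of the degree of $m$ in $\lambda$. Given $t_0 \in \bC$, substitute $t = t_0 + s^e$. By Puiseux's theorem, $m$ splits over $\bC((s))$, and its roots are distinct. Hence $X$ is diagonalizable over $E((s))$ with constant eigenvalues. Lemma \ref{lm:specialize} shows that $w$ has no pole at $t_0$, and it also gives the last assertion. Thus $w \in E[t]$.

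Finally, substitute $t = s^{-e}$ and apply the same lemma to $s^e X = X_1 + s^e X_0$. We find that $w(t)/t$ is regular at infinity, so that $\deg w \le 1$.
\end{proof}

\section{Isotropy of level sets} \label{sc:isotropy}

We begin with a single involution $\theta$ of $\fg$, in the notation of Section \ref{sc:chains}.

\begin{prop} \label{pr:one-step}
Let $x : Y \to \fg^*$ be a smooth map such that every function in $\cA(\fg, \theta)$ is constant on its image. Then $x^* \omega_\fg = x_+^* \omega_{\fg_+}$.
\end{prop}

\begin{proof}
Since $\cA(\fg, \theta)$ contains $I(\fg)$ and $I(\fg_+)$, the maps $x$ and $x_+$ take values in single coadjoint orbits. Both sides are therefore smooth $2$-forms on $Y$. The argument has three steps.

\begin{step}
It suffices to treat real-analytic germs $x : (\bR^2, 0) \to \fg^*$.
\end{step}

The level set containing $x(Y)$ is a real algebraic set. It is thus a finite disjoint union of locally closed real-analytic submanifolds $Z_j$ \cite[Proposition 2.9.10]{BCR98}. The sets $x^{-1}(Z_j)$ are locally closed and finite in number, so the union of their interiors is dense in $Y$. By continuity it is enough to prove the identity for the inclusion of each $Z_j$. Any two tangent vectors at a point of $Z_j$ are the images of $\partial_1$ and $\partial_2$ under a real-analytic germ $(\bR^2, 0) \to Z_j$.

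\begin{step}
Both sides of the identity are values of $\Omega$.
\end{step}

Take a faithful representation $\rho$ of $\fg$ by skew-Hermitian matrices, and embed $\fg$ in $\fu(N)$ by $\rho \oplus (\rho \circ \theta)$. Then $\theta$ is the restriction of conjugation by the constant matrix $J$ exchanging the two summands. The form $\tr(ab)$ on $\fg$ is real, definite, and invariant under $\theta$ and the inner automorphisms. We use it to identify $\fg^*$ with $\fg$ and $\fg_\pm^*$ with $\fg_\pm$.

Let $E$ be the field of germs of meromorphic functions at the origin of $\bC^2$, with the two coordinate derivations. Holomorphic extension turns $x_+$ and $x_-$ into elements of $\fgl_N(E)$. As $x$ is an analytic map into an orbit, there are analytic germs $\xi_i$ with values in $\fg$ such that $\partial_i x = [\xi_i, x]$. The same holds for $x_+$ with $\fg_+$ in place of $\fg$. Hence
\begin{equation} \label{eq:KK}
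 x^* \omega_\fg (\partial_1, \partial_2) = \Omega(x), \qquad
 x_+^* \omega_{\fg_+} (\partial_1, \partial_2) = \Omega(x_+).
\end{equation}

\begin{step}
One has $\Omega(x) = \Omega(x_+)$.
\end{step}

The real and imaginary parts of the coefficients of the characteristic polynomial are invariant polynomials on $\fg$. By hypothesis, $\chi(\lambda, t) = \det(\lambda - x(t))$ is then independent of the point of $\bR^2$, so that $\chi \in \bC[\lambda, t]$. Let $m$ be the product of the distinct monic irreducible factors of $\chi$.

For real $t$ and at real points, $x(t)$ is skew-Hermitian. It is thus diagonalizable, and its eigenvalues are roots of $m(\,\cdot\,, t)$. So $m(x(t), t)$ vanishes there, and hence vanishes in $\fgl_N(E[t])$. Similarly each of $x(0)$ and $x(1)$ is annihilated by a polynomial with constant coefficients and simple roots, and is diagonalizable over $E$.

By Proposition \ref{pr:linear}, $w(t) = \Omega(x(t))$ is a polynomial of degree at most one, with $w(0) = \Omega(x_+)$ and $w(1) = \Omega(x)$. Since $x(-t) = J x(t) J^{-1}$, it is an even function of $t$. Therefore $w$ is constant, and \eqref{eq:KK} completes the proof.
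\end{proof}

\begin{proof}[Proof of Theorem \ref{th:isotropy}]
Proposition \ref{pr:one-step} applies to each map $x_{i-1} : Y \to \fg_{i-1}^*$ and the involution $\theta_i$. It gives
\[
 x_0^* \omega_{\fg_0} = x_1^* \omega_{\fg_1} = \dots = x_\ell^* \omega_{\fg_\ell}. \qedhere
\]
\end{proof}

\section{Integrable systems on symplectic quotients} \label{sc:quotients}

Let $(M, \omega)$ be a Hamiltonian $G$-manifold with equivariant moment map $\mu : M \to \fg^*$. We say that $M$ is \emph{multiplicity free} if the preimage of each coadjoint orbit is either empty or a single $G$-orbit. A coadjoint orbit is itself an example.

Let $\mu_H : M \to \fh^*$ be the moment map for $H$, and let $\nu \in \fh^*$ be fixed by $H$. We use the following theorem of Sjamaar and Lerman \cite{SL91}. The set $Z$ of points of $\mu_H^{-1}(\nu)$ with a given $H$-orbit type is a submanifold. The quotient $Z/H$, called a \emph{stratum}, has a symplectic form whose pull-back is $\omega|_Z$. Smooth $H$-invariant functions on $M$ descend to $Z/H$ compatibly with the Poisson brackets.

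\begin{thm} \label{th:quotient}
Suppose that $M$ is multiplicity free and $\fh$ is subsymmetric. Then the functions in $\mu^* \cA$ descend to Poisson commuting functions on every stratum $S$ of $\mu_H^{-1}(\nu)/H$. Every submanifold of $S$ on which they are all constant is isotropic. On an open dense subset of $S$, their differentials span a space of dimension $\frac12 \dim S$.
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{lm:commute}, since $\mu$ is a Poisson map and $H$ is connected.

Let $Y \subset S$ be a submanifold on which the functions are constant. Locally the inclusion lifts to a smooth map $\iota : Y \to \mu_H^{-1}(\nu)$, and the symplectic form of $S$ restricts to $\iota^* \omega$. Put $x = \mu \circ \iota$. As $\cA$ contains $I(\fg)$, the map $x$ takes values in one coadjoint orbit, so $\iota$ takes values in one $G$-orbit. On a $G$-orbit, $\omega$ equals $\mu^* \omega_\fg$ up to a sign depending on conventions. Theorem \ref{th:isotropy} now gives
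\[
 \pm \iota^* \omega = x^* \omega_\fg = (\mu_H \circ \iota)^* \omega_\fh = 0,
\]
because $\mu_H \circ \iota$ is constant.

The rank $k$ of a finite set of generators of $\mu^* \cA$ is locally constant on an open dense subset of $S$. There the level sets are submanifolds of dimension $\dim S - k$. They are isotropic, so $k \ge \frac12 \dim S$. The opposite inequality holds because the functions commute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:quiver}]
We may assume that the quiver has no isolated vertex. Fix Hermitian vector spaces $V_i$ of the given dimensions. For an arrow $a$, let $s(a)$ and $t(a)$ be its source and target, and set
\[
 M = \bigoplus_a \Hom (V_{s(a)}, V_{t(a)}), \qquad
 G = \prod_a U(V_{s(a)}) \times U(V_{t(a)}).
\]
Up to constant factors, the moment map sends $(B_a)_a$ to $(B_a^* B_a, B_a B_a^*)_a$. Its coadjoint orbit determines the singular values of every $B_a$. Hence $M$ is multiplicity free, by the singular value decomposition.

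The group $H = \prod_i U(V_i)$ embeds diagonally in $G$ and projects onto each factor. So $\fh$ is subsymmetric by Lemma \ref{lm:subdirect}. By King \cite{Kin94}, the moduli space of stable representations is a stratum of $\mu_H^{-1}(\nu)/H$, where $\nu$ is determined by the stability parameter. When non-empty it is a connected real-analytic manifold, and the functions in $\mu^* \cA$ are real polynomials. By Theorem \ref{th:quotient} and analyticity, we can choose among the generators half as many functions as the real dimension, independent on an open dense subset. The system given by all the generators has isotropic level sets.
\end{proof}

\begin{expl}
Take the quiver with one central vertex of dimension two, receiving an arrow from each of $n$ vertices of dimension one. The moduli space is a space of polygons in $\bR^3$. The proof of Lemma \ref{lm:subdirect} merges $n$ copies of $\fsu(2)$ two at a time. When two copies with variables $u$ and $v$ are merged, the functions \eqref{eq:A} are expressed through $|u|^2$, $|v|^2$ and $|u+v|^2$. We obtain the squares of the bending Hamiltonians of \cite{KM96}.
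\end{expl}

\section{Geodesic flows} \label{sc:geodesic}

\begin{proof}[Proof of Theorem \ref{th:biquotient}]
Identify $T^* G$ with $G \times \fg^*$ by left translations. The moment map for the action of $G \times G$ is
\[
 \mu(g, x) = (\Ad_g^* x, -x).
\]
A non-empty preimage of a coadjoint orbit has the form $G \times \cO$ for a coadjoint orbit $\cO$ of $G$, and this is a single orbit of $G \times G$. Thus $T^* G$ is multiplicity free. Since $H$ acts freely, the quotient $\mu_H^{-1}(0)/H$ has one stratum, namely $T^*(G \GIT H)$.

Let $\cA$ be the algebra associated with a chain from $\fg \oplus \fg$ to $\fh$. The map $\mu$ is real-analytic and linear on the fibers. So $\mu^* \cA$ descends to an algebra of real-analytic functions polynomial in the momenta. It contains the kinetic energy $\frac12 |x|^2$, because $\cA \supset I(\fg \oplus \fg)$.

By Theorem \ref{th:quotient}, these functions commute, and at some point their differentials span a space of dimension $n = \dim G \GIT H$. We can therefore choose $n$ of them, including the kinetic energy, which are independent at one point. By analyticity they are independent on an open dense subset. The last assertion follows from Lemma \ref{lm:toral} and Theorem \ref{th:classical}.
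\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pair}]
The subalgebra $0 \oplus \fh$ is subsymmetric in $\fg \oplus \fg$ by Lemma \ref{lm:toral}. So the assertion on the geodesic flow is Theorem \ref{th:biquotient} for the subgroup $\{1\} \times H$.

It remains to show that the restriction of $\cA$ to $\fv$ has transcendence degree $d - r$. Up to sign, the bracket on $\bR[\fv]^H$ is computed by extending functions to $H$-invariant polynomials on $\fg^*$, taking the Lie--Poisson bracket, and restricting to $\fv$. Hence $\cA|_\fv$ is Poisson commutative by Lemma \ref{lm:commute}.

Let $\fv^\circ \subset \fv$ be the open dense set of points of principal orbit type. Then $P = \fv^\circ / H$ is a Poisson manifold of dimension $d$, whose rank is at most $2r$ everywhere. For a coadjoint orbit $\cO$ of $G$, the submanifold
\[
 P_\cO = (\cO \cap \fv^\circ)/H \subset P
\]
is a stratum of the symplectic quotient of $\cO$ by $H$ at level zero. Its inclusion into $P$ is a Poisson map, so $\dim P_\cO \le 2r$.

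Let $k$ be the transcendence degree of $\cA|_\fv$. Near a generic point of $P$, the level set of $\cA|_\fv$ is a submanifold of dimension $d - k$. It lies in one $P_\cO$, since $\cA \supset I(\fg)$, and it is isotropic there by Theorem \ref{th:quotient} for $M = \cO$. Hence $d - k \le r$, and the pair $(G,H)$ is integrable.
\end{proof}

\end{document}
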